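\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Necessary and sufficient conditions for endomorphisms of Dales--Davie algebras on compact plane sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

This paper continues the study by Feinstein and Kamowitz \cite{FK1} of the endomorphisms of Dales--Davie algebras. Their main theorems give one sufficient condition and one necessary condition for an analytic self-map of a compact plane set to induce an endomorphism. We give conditions which are both necessary and sufficient, and for the standard weights we do not assume that the map is analytic.

Let $X$ be a perfect, compact plane set. Derivatives are complex derivatives, with difference quotients taken within $X$, and $D^\infty(X)$ is the space of functions having derivatives of all orders. A {\it weight} is a positive sequence $M=(M_n)$ with $M_0=1$ and $M_{j+k}\ge\binom{j+k}{j}M_jM_k$. It is {\it nonanalytic} if $(n!/M_n)^{1/n}\to0$. Writing $\|\cdot\|$ for the sup norm on $X$, the algebra of Dales and Davie \cite{DD} is
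\[
D(X,M)=\Big\{F\in D^\infty(X):\ \|F\|_D=\sum_{n\ge0}\|F^{(n)}\|/M_n<\infty\Big\}.
\]
A map $\phi:X\to X$ {\it induces an endomorphism} if $F\circ\phi\in D(X,M)$ for every $F\in D(X,M)$. This forces $\phi\in D(X,M)$. We call $\phi$ {\it analytic} if it extends analytically to a neighborhood of $X$.

We call $X$ a {\it smooth domain} if it is the closure of its interior and $\partial X$ consists of finitely many disjoint $C^2$ Jordan curves. For smooth domains and for $[0,1]$ the algebra is complete \cite{DD}, so induced endomorphisms are bounded. On $[0,1]$ and on the closed unit disc $\bar\Delta$, with $M$ nonanalytic, every nonzero endomorphism is induced by a self-map (see \cite{FK3}).

Here is what was known for nonanalytic weights. Extending work of Kamowitz \cite{K} on the interval, Feinstein and Kamowitz \cite[Theorems 1, 2, 4]{FK1} proved that an analytic $\phi$ induces an endomorphism if $|\phi'|<1$ on $\phi^{-1}(\partial X)$, and induces no bounded one if $|\phi'(x)|>1$ at a point whose image has an external circular tangent. Later they removed analyticity from the second statement for the interval, the disc and the circle (\cite[Theorem 1.2]{FK2}, \cite[Theorem 10]{FK3}). In \cite{FK3} they asked whether it can be removed from the first.

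Less was known in the borderline case $|\phi'|=1$. For analytic maps, $\|\phi'\|\le1$ suffices when $n^2M_{n-1}/M_n$ is bounded, and on the interval it does not suffice when this sequence tends to infinity (\cite[Theorems 3.1, 3.2]{FK2}, \cite[Theorem 4]{FK3}). When $|\phi'|\le1$ holds only on $\phi^{-1}(\partial X)$, Theorem 3 of \cite{FK1} gives an endomorphism for some weight built from $\phi$. For a prescribed weight this case was left open, even for rational self-maps of the disc.

Our criterion is easiest to state for $M_n=n!^s$, with any $s>1$. Let $p_x(h)$ be the Taylor polynomial of $\phi(x+h)$ of degree $\lceil 1/(s-1)\rceil$. {\it If $X$ is a smooth domain or an interval, a self-map $\phi$ induces an endomorphism of $D(X,n!^s)$ if and only if $\phi\in D(X,n!^s)$ and, for some $C$,}
\begin{equation}\label{gev}
\dist(p_x(h),X)\le |h|+C|h|^{s/(s-1)}\qquad(x\in X,\ |h|\le1).
\end{equation}
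For $s\ge2$ this reduces to
\begin{equation}\label{gev2}
|\phi'(x)|\le1+C\dist(\phi(x),\partial X)^{1/s}\qquad(x\in X).
\end{equation}
For these $s$, (\ref{gev2}) is also the criterion for a bounded endomorphism on every convex $X$ and every $X\subset\mathbb R$, Cantor sets included.

Part A proves the sufficient conditions, for a wider class of weights. Part B proves the converse on every $X$, which yields the characterization (Theorem 5). It also shows that for general nonanalytic weights analyticity cannot be removed. Part C concerns the disc. There we settle the borderline case for all analytic maps and {\it all} nonanalytic weights (Theorem 7). In particular, the map left undecided at the end of \cite{FK1} induces an endomorphism exactly when $M_n\ge c^n n!^4$ for some $c>0$.

We use the following notation throughout:
\[
m_n=\frac{M_n}{n!},\qquad r_n=\frac{m_{n-1}}{m_n},\qquad \mu_n=\frac{M_n}{M_{n-1}}=\frac n{r_n},
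\]
\[
A_k(F)=\frac{\|F^{(k)}\|}{k!},\qquad b_k(F)=\frac{\|F^{(k)}\|}{M_k},
\]
and $d(\zeta)=\dist(\zeta,X)$, $\beta(x)=\dist(\phi(x),\partial X)$. We call $M$
\begin{itemize}
\item {\it log-convex} if $r_n$ is non-increasing;
\item {\it admissible} if $n^\sigma r_n$ is non-increasing for some $\sigma>0$;
\item {\it fast} if $nr_n=n^2M_{n-1}/M_n$ is bounded;
\item {\it moderate} if $r_n/r_{n+1}\le1+O(1/n)$, so that for some $\tau>0$ we have $r_i/r_n\le(n/i)^\tau$ whenever $i\le n$.
\end{itemize}
Admissible weights are log-convex and nonanalytic. The weight $n!^s$ is admissible and moderate for $s>1$, and fast for $s\ge2$. The weight $n!\,n^{n^2}$ of \cite{FK1} is admissible and fast. The letters $C,c$ denote positive constants which may depend on $X$, $M$ and $\phi$ and may change from line to line.

\bigskip\noindent{\bf Part A}\medskip

For a formal series $U=\sum u_nh^n$, put $[h^n]U=u_n$ and $\|U\|_m=\sum|u_n|/m_n$. We say that $\sum v_nh^n$ {\it dominates} $U$ if $|u_n|\le v_n$ for all $n$. By Fa\`a di Bruno's formula, the Taylor series of $F\circ\phi$ at $x$ is the formal composite of those of $F$ at $\phi(x)$ and $\phi$ at $x$.

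Suppose that $M$ is log-convex and $\phi\in D(X,M)$, and put $T_j=\sum_{l\ge j}A_l(\phi)h^l$. Since $m_l/m_{a+l}$ is non-increasing in $l$,
\[
\|h^aT_j\|_m=\sum_{l\ge j}b_l(\phi)\frac{m_l}{m_{a+l}}\le\|\phi\|_D\frac{m_j}{m_{a+j}}\le\|\phi\|_D\,m_j\frac{r_{a+1}^j}{m_a}.
\]
Consequently
\begin{equation}\label{tail}
\|UT_j\|_m\le C_j\,r_{a+1}^j\|U\|_m\quad\text{whenever $h^a$ divides $U$.}
\end{equation}
For such weights this already removes analyticity from Theorems 1(a) and 2 of \cite{FK1}.

\head{Theorem 1:} Let $X$ be a perfect, compact plane set and $M$ a log-convex nonanalytic weight. If a self-map $\phi\in D(X,M)$ has $|\phi'|<1$ on $\phi^{-1}(\partial X)$, then it induces a bounded endomorphism of $D(X,M)$.

\head{Proof:} By compactness there are $q\in(0,1)$ and $b>0$ such that each $x$ has $|\phi'(x)|\le q$ or $\beta(x)\ge b$. In the second case $|F^{(k)}(\phi(x))|\le k!\,b^{-k}\|F\|$. So every Taylor series of $F\circ\phi$ is dominated by
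\[
\sum_kA_k(F)(qh+T_2)^k+\|F\|\sum_kb^{-k}(\|\phi'\|h+T_2)^k .
\]
By (\ref{tail}), $\|(yh+T_2)^k\|_m\le m_k^{-1}\prod_{i=1}^k(y+Cr_i)$ for $y\ge0$. Since $r_i\to0$, the product is bounded in $k$ when $y=q$. Hence
\[
\|F\circ\phi\|_D\le C\|F\|_D+\|F\|\sum_kC^k/m_k\le C\|F\|_D .
\]
\done

For an admissible weight, fix a positive integer $K$ such that $nr_n^K$ is bounded. If $M$ is fast we take $K=1$. Put $p_x(h)=\sum_{l\le K}\phi^{(l)}(x)h^l/l!$. Our two conditions ask for a constant $C$ such that, for all $x\in X$ and $n\ge1$,
\begin{align}
d(p_x(h))&\le(1+C/n)|h|&&\text{whenever }|h|\le r_n,\tag{G}\\
|\phi'(x)|&\le1+C/n&&\text{whenever }\beta(x)\le1/\mu_n.\tag{G$'$}
\end{align}
Condition (G) does not depend on the choice of $K$. For $M_n=n!^s$ we have $r_n=n^{1-s}$ and $\mu_n=n^s$, and the two conditions become (\ref{gev}) and (\ref{gev2}).

The first lemma allows us to replace $\phi$ by its Taylor polynomials. For $F\in D^\infty(X)$ let
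\[
F\circ p_x=\sum_k\frac{F^{(k)}(\phi(x))}{k!}(p_x(h)-\phi(x))^k,\qquad B_n(F)=\sup_{x\in X}\big|[h^n]F\circ p_x\big|,
\]
the series being formal.

\head{Lemma 1:} Let $M$ be admissible and $\phi\in D(X,M)$ a self-map. Suppose that $c_{n,k}\ge0$, that $\sup_k\sum_nc_{n,k}<\infty$, and that
\begin{equation}\label{matrix}
B_n(F)/m_n\le\sum_kc_{n,k}b_k(F)\qquad(n\ge0,\ F\in D^\infty(X)).
\end{equation}
Suppose also that either (i) $c_{n,k}=0$ for $k>n$, or (ii) $M$ is moderate and $c_{n,k}=0$ for $k>2n+1$. Then $\phi$ induces a bounded endomorphism. In case (i), moreover,
\begin{equation}\label{trunc}
b_N(F\circ\phi)\le C\sum_{k\le N}b_k(F)\qquad(N\ge0,\ F\in D^\infty(X)).
\end{equation}

\head{Proof:} The Taylor series of $\phi$ at $x$ is $p_x+t_x$, where $t_x$ is dominated by $T=T_{K+1}$. That of $F\circ\phi$ is therefore $\sum_j(F^{(j)}\circ p_x)t_x^j/j!$, which is dominated by
\[
\sum_{j,n}B_n(F^{(j)})\,h^nT^j/j!.
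\]
Since $r_a^{K+1}\le C/\mu_a$, applying (\ref{tail}) $j$ times gives
\[
\|h^nT^j\|_m\le\frac{C^j}{m_n\,\mu_{n+1}\cdots\mu_{n+j}}.
\]
The sequence $\mu_i$ increases, and in case (ii) we have $\mu_{2i}\le C\mu_i$. Thus, whenever $c_{n,k}\neq0$,
\[
b_k(F^{(j)})=\mu_{k+1}\cdots\mu_{k+j}\,b_{k+j}(F)\le C^j\mu_{n+1}\cdots\mu_{n+j}\,b_{k+j}(F).
\]
Applying (\ref{matrix}) to each $F^{(j)}$, we obtain
\[
\|F\circ\phi\|_D\le\sum_j\frac{C^j}{j!}\sum_{n,k}c_{n,k}b_{k+j}(F)\le C\|F\|_D .
\]
Only pairs with $n+j\le N$ contribute to the coefficient of $h^N$. In case (i) these have $k+j\le N$, which gives (\ref{trunc}). \done

For fast weights the first derivative is enough, and nothing need be assumed about $X$.

\head{Theorem 2:} Let $X$ be a perfect, compact plane set, and let $M$ be admissible and fast. A self-map $\phi\in D(X,M)$ satisfying (G$'$) induces a bounded endomorphism of $D(X,M)$, and (\ref{trunc}) holds.

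\head{Proof:} Here $K=1$, so $B_n(F)/m_n=\sup_x|\phi'(x)|^n|F^{(n)}(\phi(x))|/M_n$. Let $C_1>0$ be the constant in (G$'$), and put $\Lambda=2(C_1+\log^+\|\phi'\|)$. Given $x$ and $n$, put
\[
a=\log^+|\phi'(x)|,\qquad j=\lfloor an/\Lambda\rfloor\le n/2 .
\]
Then $|\phi'(x)|^n\le e^{\Lambda(j+1)}$.

Suppose that $j\ge1$, and let $k=\lfloor C_1/a\rfloor+1$. Then $k\le\Lambda/(2a)\le n/(2j)$. Since $a>C_1/k$, condition (G$'$) gives $\beta(x)>1/\mu_k$. For $i\ge n/2$ it follows that
\[
\beta(x)\mu_i\ge\mu_i/\mu_k\ge(i/k)^{1+\sigma}\ge j^{1+\sigma}.
\]
Cauchy's estimate for $F^{(n-j)}$ on the disc of radius $\beta(x)$ about $\phi(x)$ now gives
\[
\frac{|F^{(n)}(\phi(x))|}{M_n}\le\frac{j!\,b_{n-j}(F)}{\beta(x)^j\mu_{n-j+1}\cdots\mu_n}\le j^{-\sigma j}b_{n-j}(F).
\]
With $0^0=1$, the final bound also holds for $j=0$. So (\ref{matrix}) holds with $c_{n,n-j}=e^{\Lambda(j+1)}j^{-\sigma j}$ for $0\le j\le n$. This is summable in $j$, and Lemma 1(i) applies. \done

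For weights such as $n!^s$ with $s<2$, higher derivatives of $\phi$ matter, and one must keep the cancellation in Fa\`a di Bruno's formula. We do so by means of Dyn'kin's method of pseudoanalytic extension \cite{Dy}. The usual estimates in that method allow a loss $C^n$ in the $n$th derivative, whereas here only a bounded loss is permitted.

\head{Theorem 3:} Let $X$ be a smooth domain or $[0,1]$, and let $M$ be admissible and moderate. A self-map $\phi\in D(X,M)$ satisfying (G) induces an endomorphism of $D(X,M)$.

\medskip
If $X=[0,1]$, then (G) implies $\|\phi'\|\le1$: take $h=ir_n$ and let $n\to\infty$. Put $\Gamma_t=\{\zeta:d(\zeta)=t\}$ and $E_{n,x}(\zeta)=[h^n](\zeta-p_x(h))^{-1}$. The essential feature of the next estimate is the factor $n^{-1/2}$.

\head{Lemma 2:} Under the hypotheses of Theorem 3 there is $\delta>0$ such that, for $n,k\ge1$, $x\in X$ and $0<t\le\min(\delta,r_k)$,
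\[
\int_{\Gamma_t}|E_{n,x}(\zeta)|\,|d\zeta|\le Cn^{-1/2}e^{Cn/k}t^{-n},
\]
except that the factor $n^{-1/2}$ is omitted if $X=[0,1]$ and $\dist(\phi(x),\{0,1\})<t$.

\head{Proof:} Write $p=p_x$, $w=\phi(x)$ and $E=E_{n,x}$. Let $\Lambda\ge1$ bound $|p_x'|$ and $|p_x''|$ on $|h|\le1$ for all $x$. Take a small $\eta\le1/(100\Lambda)$, to be fixed below, and a small $\delta\le\eta/(4\Lambda)$. If $|\zeta-w|\ge\eta$, Cauchy's estimate on $|h|=\eta/(2\Lambda)$ gives
\begin{equation}\label{far}
|E(\zeta)|\le(2/\eta)(2t)^{-n}.
\end{equation}
On the disc $|\zeta-w|\le2\eta$ we define an analytic function $\psi$ such that, for $\zeta\neq w$,
\begin{equation}\label{near}
|E(\zeta)|\le\tfrac52|\psi(\zeta)|^{-n-1}+(2/\eta)(2t)^{-n}.
\end{equation}
Note that $|p'(h)-\phi'(x)|\le1/10$ for $|h|\le10\eta$. If $|\phi'(x)|\le1/2$, take $\psi(\zeta)=\zeta-w$ and use Cauchy's estimate on $|h|=|\zeta-w|$. Otherwise $|p(h_1)-p(h_2)|\ge\frac25|h_1-h_2|$ on $|h|\le10\eta$, so $p$ has an inverse $\psi$ on $|\zeta-w|<4\eta$. The residue theorem gives
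\[
E(\zeta)=\psi'(\zeta)\psi(\zeta)^{-n-1}+\frac1{2\pi i}\int_{|h|=10\eta}\frac{h^{-n-1}\,dh}{\zeta-p(h)},
\]
and (\ref{near}) follows. In both cases
\[
|\psi|\le5\eta,\qquad 1/\Lambda\le|\psi'|\le5/2,\qquad|\psi''|\le16\Lambda .
\]
Also $|\psi(\zeta)|\ge te^{-C/k}$ for $\zeta\in\Gamma_t$. This is clear in the first case. In the second, if $|\psi(\zeta)|<t\le r_k$, it follows from (G) with $h=\psi(\zeta)$.

Apart from two semicircles when $X=[0,1]$, the set $\Gamma_t$ is a union of $O(1/\eta)$ arcs of class $C^2$ and length at most $\eta$, whose curvature is bounded independently of small $t$. An arc at distance at least $\eta$ from $w$ is dealt with by (\ref{far}). Any other arc lies in $|\zeta-w|\le2\eta$. Let $\zeta(v)$ be its arclength parametrization, and put $g(v)=\psi(\zeta(v))$. Then
\[
(|g|^2)''=2|g'|^2+2\re(\bar gg'')\ge2\Lambda^{-2}-C\eta\ge\Lambda^{-2},
\]
provided $\eta$ is fixed small enough. If $|g|$ takes its minimum $\rho\ge te^{-C/k}$ at $v_0$, we get $|g(v)|^2\ge\rho^2+c(v-v_0)^2$. Hence
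\[
\int|g(v)|^{-n-1}dv\le\int_{\mathbb R}(\rho^2+cv^2)^{-(n+1)/2}dv\le Cn^{-1/2}\rho^{-n},
\]
which gives the required bound for the arc.

The semicircles have length $\pi t$, so by (\ref{far}) and (\ref{near}) they contribute at most $Ce^{Cn/k}t^{-n}$. If $\dist(w,\{0,1\})\ge t$, their points satisfy $|\zeta-w|\ge\sqrt2\,t$. Since $|p'|\le11/10$ on $|h|\le10\eta$, this gives $|\psi(\zeta)|\ge5t/4$ wherever (\ref{near}) is used. The contribution is then at most $C(5t/4)^{-n}$. \done

\head{Proof of Theorem 3:} We verify the hypotheses of Lemma 1(ii). We may take $\delta=r_{k_0}$ for a large $k_0$. For each fixed $n$ we have $B_n(F)\le C_n\sum_{k\le n}b_k(F)$, so only large $n$ need be considered. Let $F\in D^\infty(X)$ and write $A_k=A_k(F)$.

{\it Step 1: an integral formula.} A point $\zeta$ near $X$ has a unique nearest point $\zeta^*\in X$, and $\zeta\mapsto\zeta^*$ is Lipschitz. Put $\rho_k=\delta$ for $k\le k_0$ and $\rho_k=r_k$ for $k>k_0$. Define a compactly supported extension of $F$ by
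\[
\tilde F(\zeta)=\sum_{k\le2n,\ d(\zeta)<\rho_k}\frac{F^{(k)}(\zeta^*)}{k!}(\zeta-\zeta^*)^k .
\]
Where the sum runs over $0,\dots,k-1$, its $\bar\partial$-derivative telescopes to
\[
\frac{F^{(k)}(\zeta^*)}{(k-1)!}(\zeta-\zeta^*)^{k-1}\,\bar\partial\zeta^* .
\]
Hence the distribution $\nu=-\pi^{-1}\bar\partial\tilde F$ is a measure with the following parts:
\begin{itemize}
\item arclength densities bounded by $C\sum_{k\le k_0}A_k$ on $\Gamma_\delta$, and by $CA_kr_k^k$ on $\Gamma_{r_k}$ for $k_0<k\le2n$;
\item area densities bounded by $CkA_kd(\zeta)^{k-1}$ on $\{r_k<d<r_{k-1}\}$ for $k_0<k\le2n$, and on $\{0<d<r_{2n}\}$ for $k=2n+1$.
\end{itemize}
The Cauchy--Green formula gives $\tilde F(w)=\int(\zeta-w)^{-1}d\nu(\zeta)$ almost everywhere. Both sides are continuous near $X$, so the formula holds on $X$. For $w\in X$ we have $|\zeta-w|\ge d(\zeta)$, and the density near $X$ is $O(d^{2n})$. By dominated convergence we may therefore differentiate $n$ times along $X$. It follows that
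\begin{equation}\label{rep}
[h^n]F\circ p_x=\int E_{n,x}\,d\nu .
\end{equation}

{\it Step 2: the main estimate.} Let $X$ be a smooth domain. Apply Lemma 2 in (\ref{rep}), writing area measure as $|d\zeta|\,dt$ with $\zeta\in\Gamma_t$. Since $r_{k-1}\le(1+C/k)r_k$,
\[
k\int_{r_k}^{r_{k-1}}t^{k-1-n}dt\le Cr_k^{k-n},\qquad (2n+1)\int_0^{r_{2n}}t^n\,dt\le Cr_{2n+1}^{n+1}.
\]
We obtain (\ref{matrix}) with $c_{n,k}=C^n/m_n$ for $k\le k_0$, which is summable in $n$, and with
\[
c_{n,k}=Cn^{-1/2}e^{C_2n/k}Q_{n,k},\qquad Q_{n,k}=\frac{m_k}{m_n}r_k^{k-n},
\]
for $k_0<k\le2n+1$ and some constant $C_2$. By admissibility,
\[
Q_{n,k}=\prod_{i=k+1}^n\frac{r_i}{r_k}\le\prod_{i=k+1}^n\Big(\frac ki\Big)^\sigma\quad(n\ge k),
\]
\[
Q_{n,k}=\prod_{i=n+1}^k\frac{r_k}{r_i}\le\prod_{i=n+1}^k\Big(\frac ik\Big)^\sigma\quad(n<k).
\]
Each factor is at most $1$. For $L>0$, each factor with $|i-k|\ge L\sqrt k$ is at most $(1+L/\sqrt k)^{-\sigma}\le(1+L)^{-\sigma/\sqrt k}$. Thus $Q_{n,k}\le C_L(1+L)^{-\sigma|n-k|/\sqrt k}$. Choose $L$ with $\sigma\log(1+L)\ge C_2+1$. Since $n/k\le1+|n-k|/\sqrt k$ and $k\le2n+1$, we get
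\[
c_{n,k}\le Ck^{-1/2}e^{-|n-k|/\sqrt k}.
\]
So $\sup_k\sum_nc_{n,k}<\infty$, and the theorem is proved for smooth domains.

Now let $X=[0,1]$. The same estimate handles those $x$ for which $\dist(\phi(x),\{0,1\})\ge r_{\lfloor n/2\rfloor}$. Indeed the factor $n^{-1/2}$ is then lost only for $k\le n/2$, and $\sum_{n\ge2k}e^{-(n-k)/\sqrt k}$ is bounded in $k$.

{\it Step 3: the ends of the interval.} The remaining $x$ satisfy $\dist(\phi(x),\{0,1\})\le Cr_n$. Put $t=2e^\tau r_n$. We claim that for these $x$, and large $n$,
\begin{equation}\label{maj}
\sum_{i=1}^K\frac{|\phi^{(i)}(x)|}{i!}t^i\le(1+C/n)t .
\end{equation}
The derivative $\phi'$ vanishes at every point of $(0,1)$ which is sent to an endpoint. By compactness, therefore, either $|\phi'(x)|\le q$ for a fixed $q<1$, in which case (\ref{maj}) is clear, or $x$ is within $Cr_n$ of an endpoint $x_0$ with $\phi(x_0)\in\{0,1\}$ and $|\phi'(x_0)|=1$. After reflections we may assume that $x_0=\phi(x_0)=0$ and $\phi'(0)=1$.

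Let $l$ be the least index in $[2,K]$ with $\phi^{(l)}(0)\ne0$, or $l=K+1$ if there is none. Then $r_n^{l-1}\le C/n$. For $l=K+1$ this is the choice of $K$. For $l\le K$ we have $\phi^{(l)}(0)<0$, because $\phi'\le1$. Choose $\theta\in(\pi/2,3\pi/2)$ with $\cos((l-1)\theta)<0$. For $h=r_ne^{i\theta}$ and large $n$,
\[
d(p_0(h))=|p_0(h)|\ge r_n(1+cr_n^{l-1}),
\]
and (G) gives the assertion. Since $x\le Cr_n$, Taylor's theorem now gives $|\phi^{(i)}(x)|t^{i-1}\le Cr_n^{l-1}\le C/n$ for $2\le i\le K$. This proves (\ref{maj}).

By (\ref{maj}), $|[h^n]F\circ p_x|\le C\sum_{k\le n}A_kt^{k-n}$. Using $n!/k!\ge(n/e)^{n-k}$, we find
\[
\frac{m_k}{m_n}t^{k-n}=\prod_{i=k+1}^n\frac{r_i}t\le(2e^\tau)^{k-n}\Big(\frac{n^{n-k}k!}{n!}\Big)^\tau\le2^{k-n}.
\]
So these $x$ are covered by adding $C2^{k-n}$ to $c_{n,k}$ for $k\le n$, and Lemma 1(ii) applies. \done

\bigskip\noindent{\bf Part B}\medskip

Condition (G) is necessary on every set $X$. As in Part B of \cite{FK1}, we test on functions with a single pole. We need neither an external tangent nor analyticity of $\phi$.

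\head{Theorem 4:} Let $X$ be a perfect, compact plane set and $M$ an admissible weight. If $\phi$ induces a bounded endomorphism of $D(X,M)$, then (G) holds.

\head{Proof:} Fix $x\in X$ and $h_0\ne0$ with $t=|h_0|\le r_n$. We may take $n$ to be the largest index with $r_n\ge t$. We may also assume that $t$ is small, and hence $n$ large, since for bounded $n$ the trivial estimate $d(p_x(h_0))\le Ct$ suffices. All constants below are independent of $x$ and $h_0$.

Let $N\ge n$ be the largest index with $r_N\ge(2/3)^\sigma t$, and put $R=(4/3)^\sigma t$. For $i\le l\le N$ we have $R/r_i\le2^\sigma r_l/r_i\le(2i/l)^\sigma$. So, for $1\le j\le l\le N$,
\[
m_lR^l=m_jR^j\prod_{i=j+1}^l\frac R{r_i}\le m_jR^j\big(2^l\,l!\,l^{j-l}\big)^\sigma .
\]
The sequence $2^ll!/l^l$ decays geometrically, and $A_l(\phi)\le Cm_l$. Therefore
\begin{equation}\label{poly}
\sum_{l=j}^NlA_l(\phi)R^l\le C_jt^j .
\end{equation}
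Let $P$ be the Taylor polynomial of $\phi(x+h)$ of degree $N$, and put $\zeta=P(h_0)$. By (\ref{poly}), $|\zeta-p_x(h_0)|\le Ct^{K+1}\le Ct/n$. It is thus enough to prove that $d(\zeta)\le(1+C/n)t$, and we may assume that $y=t/d(\zeta)<1$.

Write $\zeta-P(h)=(h_0-h)Q(h)$. By (\ref{poly}) with $j=2$, we have $Q(h)=\phi'(x)+O(t)$ on $|h|\le R$. Also $|Q(0)|=|\zeta-\phi(x)|/t>1$. Hence $1/2\le|Q|\le C$ on this disc, and
\[
\frac1{\zeta-P(h)}-\frac1{(h_0-h)Q(h_0)}
\]
is analytic there and bounded by $C/R$. It follows that, for a fixed $k_1$,
\[
\big|[h^k](\zeta-P(h))^{-1}\big|\ge ct^{-k-1}-CR^{-k-1}\ge\tfrac c2t^{-k-1}\qquad(k\ge k_1).
\]
For $k\le N$ these are the Taylor coefficients at $x$ of $f\circ\phi$, where $f(z)=1/(\zeta-z)$. Moreover $\|f\|_D=\sum_kd(\zeta)^{-k-1}/m_k$. With $w_k=t^{-k-1}/m_k$, boundedness of the endomorphism gives
\begin{equation}\label{test}
\sum_{k=k_1}^Nw_k\le C\sum_{k\ge0}y^{k+1}w_k .
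\end{equation}
Let $W=\sum_kw_k$. The ratio $w_k/w_{k-1}=r_k/t$ is at least $(3/2)^\sigma$ for $k\le2n/3$, and at most $(2/3)^\sigma$ for $k>N$. Hence $\sum_{k\le n/2}w_k=o(W)$ as $t\to0$, and $\sum_{k>N}w_k\le Cw_N$. So the left side of (\ref{test}) is at least $cW$, while the right side is at most $C(y^{n/2}+o(1))W$. We conclude that $y^{n/2}\ge c$, that is, $d(\zeta)\le te^{C/n}$. \done

Say that $X$ has {\it uniform external circular tangents} if, for some $\rho>0$, every point of $\partial X$ lies on the boundary of an open disc of radius $\rho$ disjoint from $X$. Convex sets, smooth domains, and subsets of a line or a circle all have this property. We can now state the characterization.

\head{Theorem 5:} Let $M$ be admissible, and let $\phi$ be any self-map of a perfect, compact plane set $X$.

(a) Suppose that $M$ is moderate and $X$ is a smooth domain or $[0,1]$. Then $\phi$ induces an endomorphism of $D(X,M)$ if and only if $\phi\in D(X,M)$ and (G) holds.

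(b) Suppose that $M$ is fast and $X$ has uniform external circular tangents. Then $\phi$ induces a bounded endomorphism of $D(X,M)$ if and only if $\phi\in D(X,M)$ and (G$'$) holds.

\head{Proof:} By Theorems 2, 3 and 4, it only remains to show in (b) that (G) implies (G$'$). Suppose that $\beta(x)\le r_n/n$ and $|\phi'(x)|>1$. We may assume that $n$ is so large that $r_n\|\phi'\|\le\rho$. Let $y\in\partial X$ be nearest to $\phi(x)$, and let $v$ be the unit vector from $y$ towards the center of an external disc of radius $\rho$ at $y$. The closed disc of radius $\beta(x)$ about $\phi(x)$ lies in $X$ and touches the external disc at $y$, so $\phi(x)=y-\beta(x)v$. Choose $h$ with $|h|=r_n$ and $\phi'(x)h$ a positive multiple of $v$. Then (G), with $K=1$, gives
\[
r_n|\phi'(x)|-\beta(x)=d(p_x(h))\le(1+C/n)r_n .
\]
Thus $|\phi'(x)|\le1+(C+1)/n$. \done

For analytic $\phi$, condition (\ref{gev}) says simply that
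\[
d(\phi(z))\le d(z)+Cd(z)^{s/(s-1)}\quad\text{for all $z$ near $X$.}
\]

Some hypothesis on $X$ is needed for (G) to be sufficient. Let
\[
Y=\{x+iy:|x|\le2,\ y=0\text{ or }1/y\in\mathbb Z\},\qquad X=Y\cup[3,4].
\]
Put $\phi=0$ on $Y$ and $\phi(z)=2z-7$ on $[3,4]$. Then $d(p_x(h))\le4|h|^2$ for small $h$, so (G) holds. Let $F_t(z)=1/(it-z)$ on $Y\cap\{|\im z|\le t/4\}$, and $F_t=0$ on the rest of $X$. Then
\[
\|F_t\|_D\le\sum_n\frac{(4/(3t))^{n+1}}{m_n},\qquad \|F_t\circ\phi\|_D\ge\frac12\sum_n\frac{(2/t)^{n+1}}{m_n}.
\]
Letting $t\to0$ shows that $\phi$ induces no bounded endomorphism.

Some hypothesis on the weight is also needed, even in Theorem 1. The next result gives a negative answer to the question from \cite{FK3} mentioned in the introduction.

\head{Theorem 6:} Let $X=[0,1]$ or $\bar\Delta$. There are a nonanalytic weight $M$ and a self-map $\phi\in D(X,M)$ with $\|\phi'\|\le1/4$ which does not induce an endomorphism of $D(X,M)$.

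\head{Proof:} For $i\ge1$ put $\epsilon_i=2^{-i}$ and $\lambda_i=1+\epsilon_i/16$. Start with $n_1=0$. Given $n_i$, choose an integer $j_i>n_i$ so large that
\[
\lambda_i^{j_i}\ge\max\{(j_i+1)^{n_i},4j_i\},\qquad(1+\epsilon_i/4)^{j_i}\ge i\lambda_i^{j_i},
\]
and put $n_{i+1}=j_i^2+1$. Let $m_n=(16/\epsilon_i)^n$ for $n_i\le n<n_{i+1}$. Since $m_n^{1/n}$ is non-decreasing and unbounded, $M_n=n!\,m_n$ is a nonanalytic weight.

The sequence $\omega(j)=\|z^j\|_D=\sum_n\binom jn/m_n$ is increasing, and
\[
\lambda_i^j\le\omega(j)\le\lambda_i^j+(j+1)^{n_i}\qquad(j\le j_i^2).
\]
In particular $\omega(j_i)\le2\lambda_i^{j_i}$. Put $a_i=\epsilon_i/\omega(j_i)\le\epsilon_i/(4j_i)$ and
\[
\phi(z)=1-\sum_ia_i+\sum_ia_iz^{j_i}.
\]
This is a self-map of $X$ with $\|\phi\|_D\le2$ and $\|\phi'\|\le1/4$. A series $\sum u_jz^j$ with all $u_j\ge0$ has norm $\sum u_j\omega(j)$. Hence, for $N=j_i$,
\[
\|\phi^N\|_D\ge\sum_{l=0}^N\binom Nl(1-a_i)^{N-l}a_i^l\,\omega(lj_i)\ge(1-a_i+a_i\lambda_i^{j_i})^N\ge(1+\epsilon_i/4)^N .
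\]
The right side is at least $\frac i2\|z^N\|_D$. So composition with $\phi$ is not a bounded operator, and the result follows from completeness. \done

\bigskip\noindent{\bf Part C}\medskip

On $X=\bar\Delta$ we can treat arbitrary nonanalytic weights. Let $\phi\in D^\infty(\bar\Delta)$ be a self-map other than a rotation. Call $z_0$ a {\it neutral point} of $\phi$ if $|\phi(z_0)|=|\phi'(z_0)|=1$. Such a point lies on the unit circle. The nonnegative function $1-|\phi(z_0e^{i\theta})|$ vanishes at $\theta=0$ to some order $2q$, where $q\in\{1,2,\dots,\infty\}$. Define
\[
\kappa(z_0)=\begin{cases}2q&\text{if }\phi''(z_0)\ne0,\\ q&\text{if }\phi''(z_0)=0.\end{cases}
\]

Rotations induce isometric automorphisms, so when studying one neutral point we may assume that $z_0=\phi(z_0)=1$. Then $\phi'(1)>0$ by the Julia--Carath\'eodory theorem, so $\phi'(1)=1$. For small $\theta$ with $\im\theta\ge0$ we write
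\[
\phi(e^{i\theta})=e^{iu(\theta)},\qquad u(\theta)=\theta+a\theta^2+\gamma\theta^3+O(\theta^4),
\]
where $a=i\phi''(1)/2$. On the real axis, $\im u\ge0$ vanishes at $0$ to order $2q$. The last assertion of the next lemma is a form of the boundary Schwarz lemma of Burns and Krantz \cite{BK}.

\head{Lemma 3:} If $q=1$, then $\im a>0$. If $q\ge2$, then $a$ and $\gamma$ are real. In particular $\kappa(z_0)\ge2$. If $a=0$, then $\gamma>0$.

\head{Proof:} Only the last assertion needs proof. By Julia's lemma,
\[
H(z)=\frac{1+\phi(z)}{1-\phi(z)}-\frac{1+z}{1-z}
\]
has nonnegative real part in $\Delta$. We have $H(e^{i\theta})=i\cot(u(\theta)/2)-i\cot(\theta/2)$. If $a=0$, this gives $H(e^{-y})=2\gamma y+O(y^2)$ as $y\downarrow0$. If $\re H$ vanished identically, we would get $H=0$ and $\phi(z)=z$. So $\re H>0$, and Harnack's inequality gives $\re H(z)\ge c(1-|z|)$. Hence $\gamma>0$. \done

A neutral point forces the weight to grow. To see this we examine the powers $\phi^N$ on the scale $N^{-1/2}$, a device familiar from the study of endomorphisms of the Wiener algebra (compare \cite{N}).

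\head{Proposition:} Let $M$ be a nonanalytic weight. Suppose that $\phi$ induces an endomorphism of $D(\bar\Delta,M)$, is not a rotation, and has a neutral point $z_0$. Then for each integer $\kappa$ with $2\le\kappa\le\kappa(z_0)$ there is $c>0$ such that $M_n\ge c^nn!^\kappa$ for all $n$.

\head{Proof:} We treat finite $q$ and $\kappa=\kappa(z_0)$. If $q=\infty$, the same argument works with any finite $q\ge2$ in its place.

Put $\omega(j)=\|z^j\|_D$. If $G\in D(\bar\Delta,M)$ vanishes at $0$ to order at least $J\ge1$, then $|G'(z)|\le\|G'\||z|^{J-1}$, and so $J\|G\|\le\|G'\|$. Iterating this, we obtain
\begin{equation}\label{bohr}
\omega(J)\|G\|\le\|G\|_D .
\end{equation}

For large $N$ we choose a real number $\theta_N$ and an integer $J_N$. If $q=1$, take $\theta_N=0$ and $J_N=\lceil N+\sqrt N\rceil$. If $q\ge2$, take
\[
\theta_N=\pm LN^{-1/(2q)},\qquad J_N=\lfloor N\re u'(\theta_N)-\sqrt N\rfloor,
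\]
where the sign makes $a\theta_N\ge0$. In this case $N(\re u'(\theta_N)-1)$ is asymptotic to $2|a|LN^{1-1/(2q)}$ if $a\ne0$, and to $3\gamma L^2N^{1-1/q}$ if $a=0$. By Lemma 3 we can fix $L$ so that, in every case,
\begin{equation}\label{jump}
J_N\ge N+N^{1-1/\kappa}\quad\text{for large }N .
\end{equation}
Also $N\im u(\theta_N)$ is bounded, so $|\phi(e^{i\theta_N})|^N\ge c$, and $\sqrt N\im u'(\theta_N)\to0$. Taylor's formula for $u$ now shows that, for each real $v$,
\[
\frac{\phi(e^{i\theta_N+iv/\sqrt N})^N}{\phi(e^{i\theta_N})^N}\,e^{-iJ_Nv/\sqrt N}\longrightarrow S(v),
\]
where $S(v)=e^{iav^2-iv}$ if $q=1$ and $S(v)=e^{iav^2+iv}$ if $q\ge2$. The left side is bounded uniformly in $v$ and $N$.

There is a Schwartz function $\chi$ with $\int S\chi\ne0$ such that $\hat\chi(\xi)=\int\chi(v)e^{i\xi v}dv$ is supported in $(0,\infty)$. Indeed, if $a=0$ we need only $\hat\chi(1)\ne0$. If $a\ne0$, the distributional Fourier transform of $S$ is a complex Gaussian, which has no zeros. Put
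\[
G_N(z)=\int_{\mathbb R}\phi(ze^{iv/\sqrt N})^Ne^{-iJ_Nv/\sqrt N}\chi(v)\,dv .
\]
The $j$th Taylor coefficient of $G_N$ is that of $\phi^N$ multiplied by $\hat\chi((j-J_N)/\sqrt N)$, so it vanishes for $j\le J_N$. Dominated convergence gives $|G_N(e^{i\theta_N})|\ge c$ for large $N$. Finally $\|G_N\|_D\le C\|\phi^N\|_D\le C\omega(N)$. By (\ref{bohr}),
\[
\omega(J_N)\le C\omega(N).
\]
By (\ref{jump}), $J_N^{1/\kappa}\ge N^{1/\kappa}+1/(2\kappa)$. Since $\omega$ is increasing, iteration gives $\log\omega(N)\le CN^{1/\kappa}$ for all $N\ge1$. For $N=2n^\kappa$ we conclude that
\[
\frac{n^{\kappa n}}{M_n}\le\frac{N(N-1)\cdots(N-n+1)}{M_n}\le\omega(N)\le C^n .
\]
\done

For analytic maps the converse holds, with no further assumption on the weight. Together with Theorems 2 and 4 of \cite{FK1}, the next theorem decides the question for every analytic self-map of $\bar\Delta$ and every nonanalytic weight.

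\head{Theorem 7:} Let $\phi$ be an analytic self-map of $\bar\Delta$, not a rotation, such that $\max\{|\phi'(z)|:|\phi(z)|=1\}=1$. Then $\phi$ has finitely many neutral points $z_0$, and $\kappa=\max\kappa(z_0)$ is a finite integer, at least $2$. For any nonanalytic weight $M$, the map $\phi$ induces an endomorphism of $D(\bar\Delta,M)$ if and only if
\begin{equation}\label{growth}
\inf_{n\ge1}\big(M_n/n!^\kappa\big)^{1/n}>0 .
\end{equation}

\head{Proof:} If $|\phi|=1$ on the whole circle, then $\phi$ is a nonconstant finite Blaschke product with $\|\phi'\|\le1$, and hence a rotation. So the real analytic function $1-|\phi|^2$ has finitely many zeros on the circle, each of finite order. This proves the first assertion. The necessity of (\ref{growth}) is the Proposition.

For sufficiency, we first show that
\begin{equation}\label{loj}
|\phi'(z)|\le1+C(1-|\phi(z)|)^{1/\kappa}\qquad(z\in\bar\Delta).
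\end{equation}
On the circle near a neutral point, $1-|\phi|\ge c\theta^{2q}$, while $|\phi'|\le|u'|\le1+2|a\theta|+C\theta^2$. So (\ref{loj}) holds there. Near any other point of the circle, either $|\phi'|<1$ or $1-|\phi|$ is bounded below. The inequality extends inwards along radii, because $\phi$ and $\phi'$ are Lipschitz and, by the Schwarz lemma, $1-|z|\le C(1-|\phi(z)|)$.

Fix $\epsilon>0$. The weight $\epsilon^nn!^\kappa$ is admissible and fast, and its algebra contains the analytic function $\phi$. By (\ref{loj}), condition (G$'$) holds for this weight. So Theorem 2 gives (\ref{trunc}) for it. With $\lambda=\epsilon n^\kappa$, this yields
\begin{equation}\label{y}
\|(F\circ\phi)^{(n)}\|\le C_\epsilon\sum_{k=0}^ny_k,\qquad y_k=\lambda^{n-k}\|F^{(k)}\|,
\end{equation}
for all $F\in D^\infty(\bar\Delta)$ and $n\ge1$.

Next we eliminate the intermediate derivatives. For an integer $L\ge1$ let $V$ be a Jackson kernel, that is, a nonnegative trigonometric polynomial of degree at most $L$ with $\int_{-\pi}^\pi V=1$ and $\int_{-\pi}^\pi|\theta|V(\theta)\,d\theta\le C_0/L$. Here $C_0\ge1$ is an absolute constant. The function
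\[
P(z)=\int_{-\pi}^\pi F(ze^{i\theta})e^{-ik\theta}V(\theta)\,d\theta
\]
is a polynomial of degree at most $L+k$ with $\|P\|\le\|F\|$. Since $P^{(k)}(z)=\int F^{(k)}(ze^{i\theta})V(\theta)\,d\theta$, we have $\|F^{(k)}-P^{(k)}\|\le(C_0/L)\|F^{(k+1)}\|$. Bernstein's inequality gives
\[
\|F^{(k)}\|\le(C_0/L)\|F^{(k+1)}\|+(L+k)^k\|F\| .
\]
Take $L=\lceil2C_0\lambda\rceil$. For large $n$ we have $n\le L\le3C_0\lambda$, and then $y_k\le\frac12y_{k+1}+(2L)^n\|F\|$ for $k<n$. Summing over $k$ and using (\ref{y}), we obtain
\[
\|(F\circ\phi)^{(n)}\|\le2C_\epsilon\big(\|F^{(n)}\|+n(6C_0\epsilon n^\kappa)^n\|F\|\big)
\]
for all large $n$. If (\ref{growth}) holds, we can choose $\epsilon$ so small that $\sum_nn(6C_0\epsilon n^\kappa)^n/M_n$ converges. Then $F\circ\phi\in D(\bar\Delta,M)$ whenever $F\in D(\bar\Delta,M)$. \done

Condition (\ref{growth}) says that the entire function $\sum z^n/M_n$ has order less than $1/\kappa$, or order $1/\kappa$ and finite type. Feinstein and Kamowitz suggested in \cite{FK3} that the order and type of this function should govern the borderline case; see also \cite[Proposition 3.3]{FK2}. Theorem 7 confirms this for the disc.

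The example left open in \cite{FK1} is $\phi=(z+B)/2$, where $B(z)=((1+i)z-1)/(z+i-1)$ is an automorphism of the disc. Here
\[
\phi(z)=z-\frac{(z-1)^2}{2(z+i-1)},\qquad 1-|\phi(z)|^2=\frac{|z-1|^4}{4|z+i-1|^2}\quad(|z|=1).
\]
So $|\phi|=1$ only at $z=1$, where $\phi'(1)=1$, $\phi''(1)=i$ and $q=2$. Thus $\kappa=4$. In particular, this map induces an endomorphism of $D(\bar\Delta,n!^s)$, $s>1$, if and only if $s\ge4$.

Every integer $\kappa\ge2$ occurs. Let $H$ be the polynomial with $H(1)=0$ and $\re H=|1-z|^{2\kappa-2}$ on the circle, and define $\phi$ by
\[
\frac{1+\phi}{1-\phi}=\frac{1+z}{1-z}+H .
\]
Then $\phi$ is an analytic self-map, $\phi(z)=z+O((z-1)^3)$, and $1-|\phi|^2=|1-\phi|^2|1-z|^{2\kappa-2}$ on the circle. So $\kappa(1)=\kappa$.

Finally we return to maps which need not be analytic. Theorem 5(b) describes all the endomorphisms of $D(\bar\Delta,M)$ for fast admissible weights. The next theorem does so for all log-convex nonanalytic weights which are not fast. These include $n!^s$ for $1<s<2$ and the quasi-analytic weight $n!(\log(n+1))^n$.

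\head{Theorem 8:} Let $M$ be a log-convex nonanalytic weight with $n^2M_{n-1}/M_n$ unbounded. A self-map $\phi$ of $\bar\Delta$ induces an endomorphism of $D(\bar\Delta,M)$ if and only if either $\phi$ is a rotation, or $\phi\in D(\bar\Delta,M)$ and $|\phi'(z)|<1$ whenever $|\phi(z)|=1$.

\head{Proof:} Sufficiency is clear for rotations, and otherwise follows from Theorem 1. Conversely, let $\phi$ induce an endomorphism and not be a rotation. By \cite[Theorem 10]{FK3}, which holds for all nonanalytic weights and does not assume analyticity, $|\phi'(z)|\le1$ whenever $|\phi(z)|=1$. If there were a neutral point, the Proposition would give $M_n\ge c^nn!^2$. Since $\mu_n$ is increasing, this would imply $\mu_n\ge M_n^{1/n}\ge cn^2$, contrary to hypothesis. \done

The following questions are not settled here.

\begin{enumerate}
\item Which non-analytic maps induce endomorphisms of $D(\bar\Delta,M)$ for the weights covered by neither Theorem 5 nor Theorem 8? By Theorem 6, membership of the algebra together with a small derivative is not always enough.
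\item For $1<s<2$, on which sets other than smooth domains and intervals is (\ref{gev}) sufficient? Polygons are a natural first case.
\item Theorem 7 depends only on the growth of the weight, and not on its regularity. For which other sets $X$ is this true of the analytic self-maps?
\end{enumerate}

\end{document}
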